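# A short proof of Listing's scalar curvature rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Listing's rigidity theorem for maps to manifolds with nonnegative curvature operator, using one sum-of-squares identity and the maximum principle. The proof assumes only positive Ricci curvature, as the theorem does. In particular it covers an equality case that the original argument overlooks and that related theorems exclude by assuming $2\,\mathrm{Ric}<\mathrm{scal}$.

## 1. Introduction

Manifolds are connected and maps are smooth. For a map $f:(M^n,g)\to(M_0^n,g_0)$, write
$$s=\mathrm{scal}_g,\qquad s_0=\mathrm{scal}_{g_0}\circ f,$$
and let $\mu_1\ge\dots\ge\mu_n\ge0$ be the singular values of $df$. They are continuous functions on $M$. Put
$$\alpha=\mu_1\mu_2\quad(n\ge3),\qquad\qquad \alpha=\mu_1^2\quad(n=2).$$
In the notation of [Li], these are $\sqrt{\mathrm{area}(f)}$ and $\mathrm{dist}(f)$. The map $f$ is *spin* if $w_2(TM)=f^*w_2(TM_0)$.

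**Theorem 1** (stated in [Li, Theorem 1]). *Let $M$ and $M_0$ be closed oriented Riemannian manifolds of dimension $n\ge2$. Suppose that $M_0$ has curvature operator $\mathcal R^0\ge0$, that $\mathrm{Ric}_0>0$, and that $\chi(M_0)\ne0$. Let $f:M\to M_0$ be a spin map of nonzero degree with*
$$s\ge\alpha s_0 .$$
*Then $\alpha$ is a positive constant and $f:(M,\alpha g)\to(M_0,g_0)$ is a Riemannian covering.*

### Earlier work

Under the stronger hypotheses $\alpha\le1$ and $s\ge s_0$, rigidity is due to Llarull [Ll] for the round sphere. Goette and Semmelmann [GS] extended it to targets as above that also satisfy
$$2\,\mathrm{Ric}_0<\mathrm{scal}_{g_0}\,g_0. \tag{$*$}$$
Condition $(*)$ holds on locally symmetric spaces of compact type with $n\ge3$. It is also assumed in the area-rigidity theorems of Lott [Lo], Tony [T], and Riedler and Tony [RT].

Listing [Li] introduced the weight $\alpha$ and stated Theorem 1 without $(*)$. He analyses the lowest eigenvalue of a curvature term, using auxiliary endomorphisms on the exterior powers of both tangent spaces. He then extends a differential equation for $\alpha$ across $\{\alpha=0\}$ and integrates it against powers of $\alpha$. For the sphere, see also [WX, Theorem 3.3].

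Without $(*)$, the equality statement in his eigenvalue analysis [Li, Proposition 1] is false. Section 5 gives a counterexample. I know of no earlier complete proof of Theorem 1 as stated.

### What is new

* **A shorter argument.** Steps 1–3 below replace Listing's whole proof. The estimate and its equality conditions are read off from the single identity (3). The maximum principle then shows that $\alpha$ is constant. No auxiliary endomorphisms, eigenvalue propositions, regularity along $\{\alpha=0\}$ or weighted integrals are needed. The same three steps handle $n=2$ and Listing's sharper theorem for spheres, for which he needs a second proposition.
* **The full statement.** Step 4 settles the overlooked case by an elementary computation near one point. It can be skipped if $(*)$ holds. As a consequence, $(*)$ can be dropped from the Goette–Semmelmann theorem in equal dimensions $n\ge3$.

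As in the earlier proofs, the starting point is the index theorem and the Lichnerowicz formula. Completing the square in Step 1 is the idea of [GS], weighted as in [Li]. The conformal change formula is also used in [Li]. Relation (C) below is differentiated, for a different purpose, in [RT]. The end of Step 4 is modelled on Hilbert's proof of Liebmann's theorem.

## 2. The Dirac operator

We use the following standard facts; see [LM] and [BGV, Theorems 3.52 and 4.3].

Since $\chi(M_0)\neq0$, the dimension $n$ is even. Since $f$ is spin, the product of local spinor bundles $\Sigma=S(TM)\otimes f^*S(TM_0)$ is globally defined. It carries commuting skew-adjoint Clifford multiplications $c$ by $TM$ and $\bar c$ by $f^*TM_0$. We extend them to forms in the usual way.

For local orthonormal frames $e_i$ of $TM$ and $\bar e_i$ of $f^*TM_0$, put
$$c_i=c(e_i),\quad \bar c_i=\bar c(\bar e_i),\quad \omega_{ij}=\langle\nabla e_i,e_j\rangle,\quad \bar\omega_{ij}=\langle\nabla \bar e_i,\bar e_j\rangle .$$
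In the associated trivialization of $\Sigma$, the $c_i$ and $\bar c_i$ are constant matrices and
$$\nabla=d+\tfrac12\sum_{i<j}\bigl(\omega_{ij}\,c_ic_j+\bar\omega_{ij}\,\bar c_i\bar c_j\bigr). \tag{1}$$

Let $D=\sum c_i\nabla_{e_i}$. The class $\mathrm{ch}(S^+-S^-)$ of $TM_0$ is its Euler class up to sign. By the Atiyah–Singer theorem, the index of $D$ for the total grading is therefore
$$\pm\int_M\hat A(M)\,f^*e(TM_0)=\pm\deg(f)\,\chi(M_0)\ne0 .$$
So there is a section $\psi\ne0$ with $D\psi=0$.

Since $\mathcal R^0\ge0$, at each point we can write $\mathcal R^0=\sum_a h_a\otimes h_a$ with $2$-forms $h_a$. The Lichnerowicz formula reads
$$D^2=\nabla^*\nabla+W,\qquad W=\frac s4-\frac12\sum_a c(f^*h_a)\,\bar c(h_a). \tag{2}$$

## 3. Proof of Theorem 1

### Step 1. The identity

At a point of $M$, choose orthonormal bases with $df(e_i)=\mu_i\bar e_i$. Let
$$K_{ij}=\sum_a h_a(\bar e_i,\bar e_j)^2\ge0$$
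be the sectional curvatures of $g_0$, so that $s_0=2\sum_{i<j}K_{ij}$.

Every $2$-form $h$ satisfies $c(h)^2=c(h\wedge h)-|h|^2$, and likewise for $\bar c$. The first Bianchi identity says that $\sum h_a\wedge h_a=0$, and this is preserved by pullback. Hence, for every $\varphi$ in the fibre of $\Sigma$,
$$\sum_a|\bar c(h_a)\varphi|^2=\sum_{i<j}K_{ij}|\varphi|^2,\qquad \sum_a|c(f^*h_a)\varphi|^2=\sum_{i<j}\mu_i^2\mu_j^2K_{ij}|\varphi|^2 .$$
Expanding the last square below now gives
$$
\begin{aligned}
4\alpha\langle W\varphi,\varphi\rangle={}&\alpha(s-\alpha s_0)|\varphi|^2+\sum_{i<j}K_{ij}\bigl(\alpha^2-\mu_i^2\mu_j^2\bigr)|\varphi|^2\\
&+\sum_a\bigl|c(f^*h_a)\varphi+\alpha\,\bar c(h_a)\varphi\bigr|^2 .
\end{aligned}\tag{3}
$$

Every term on the right is nonnegative, so $W\ge0$ on the open set $U=\{\alpha>0\}$. This set is nonempty because $\deg f\ne0$. Outside $U$ we have $f^*h_a=0$, so $W=s/4\ge0$ there too.

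By (2), $\int_M\bigl(|\nabla\psi|^2+\langle W\psi,\psi\rangle\bigr)=0$. Thus $\psi$ is parallel, hence nowhere zero, and $\langle W\psi,\psi\rangle=0$. By (3), the following hold on $U$:

* **(A)** $s=\alpha s_0$;
* **(B)** $\mu_i\mu_j=\alpha$ whenever $K_{ij}>0$;
* **(C)** $c(f^*h)\psi=-\alpha\,\bar c(h)\psi$ for all $h$ in the span of the $h_a$.

### Step 2. The singular values

Work at a point of $U$. Since $\mathrm{Ric}_0(\bar e_n,\bar e_n)>0$, there is $j<n$ with $K_{jn}>0$. By (B), $\mu_j\mu_n=\alpha$. For $n=2$ this gives $\mu_1=\mu_2$. For $n>2$ it gives $\mu_1\mu_2\le\mu_1\mu_n$, so
$$\mu_2=\dots=\mu_n .$$
Therefore $f^*g_0=\alpha g$ on $U\setminus Z$, where $Z$ is the open set
$$Z=\{\mu_1>\mu_2>0\}.$$

If $n=2$, then $Z$ is empty. In general, (B) gives
$$K_{ij}=0\quad\text{on }Z,\qquad i,j\ge2. \tag{4}$$
Hence $2\,\mathrm{Ric}_0(\bar e_1,\bar e_1)=s_0$ on $Z$, so $Z$ is also empty if $(*)$ holds. Step 4 shows that it is always empty.

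### Step 3. If $Z$ is empty, the theorem holds

On $U$ we have $f^*g_0=e^{2w}g$, where $w=\frac12\log\alpha$ is smooth. This metric has scalar curvature $s_0$. With $\Delta=\operatorname{div}\operatorname{grad}$, the conformal change formula is
$$\alpha s_0=s-(n-1)\bigl(2\Delta w+(n-2)|dw|^2\bigr).$$
By (A), $2\Delta w+(n-2)|dw|^2=0$ on $U$.

The set where $\alpha$ attains its maximum over $M$ is nonempty, closed and contained in $U$. It is open by the strong maximum principle for the operator $2\Delta+(n-2)\langle dw,d\,\cdot\,\rangle$. So $\alpha$ is a positive constant. Thus $f:(M,\alpha g)\to(M_0,g_0)$ is a local isometry of closed manifolds, and hence a Riemannian covering.

### Step 4. The set $Z$ is empty

Suppose not. Then $n\ge4$, and the continuous function $\mu_2(\mu_1-\mu_2)$ attains its maximum over $M$ at a point $p\in Z$.

Near $p$, the map $f$ is a diffeomorphism, and we use it to regard $g_0$ as a metric on $M$. The singular values have constant multiplicities $1$ and $n-1$. So they are smooth, and we may take smooth frames with $e_i=\mu_i\bar e_i$. Here $\bar e_2,\dots,\bar e_n$ can be any $g_0$-orthonormal frame of $H=\bar e_1^\perp$. Let $\theta^i$ be the coframe dual to $\bar e_i$.

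By (4), $h_a=\theta^1\wedge y_a$ with $y_a\in H^*$. The $y_a$ span $H^*$, because $\sum y_a\otimes y_a=\mathrm{Ric}_0|_H$ is positive definite.

**(i) Coordinates.** The curvature forms $\Omega=d\bar\omega-\bar\omega\wedge\bar\omega$ of $g_0$ are $\Omega_{ij}=-\sum_a h_a(\bar e_i,\bar e_j)h_a$. So for $i,j\ge2$,
$$\Omega_{ij}=0,\qquad \Omega_{1j}=\theta^1\wedge\eta_j ,$$
where the forms $\eta_j=-\mathrm{Ric}_0(\bar e_j,\cdot)|_H$ are a basis of $H^*$. The $(i,j)$ entry of the second Bianchi identity $d\Omega=\bar\omega\wedge\Omega-\Omega\wedge\bar\omega$ gives
$$\bar\omega_{1i}\wedge\eta_j=\bar\omega_{1j}\wedge\eta_i\quad\text{on }H .$$
Write $\bar\omega_{1i}|_H=\sum_k b_{ik}\eta_k$. Comparing coefficients gives $b_{ik}=0$ and $b_{ii}=-b_{jj}$ for distinct $i,j,k\ge2$. Since $\dim H\ge3$, this forces $b=0$. So each $\bar\omega_{1i}$ is a multiple of $\theta^1$.

Now $\bar\omega_{i1}\wedge\bar\omega_{1j}=0$, so $\Omega_{ij}=0$ says that the connection $(\bar\omega_{ij})_{i,j\ge2}$ on $H$ is flat. Choose the frame of $H$ so that these forms vanish. The structure equations $d\theta^i=\sum_j\bar\omega_{ij}\wedge\theta^j$ then give $\theta^1\wedge d\theta^1=0$, and $d\theta^j=0$ for $j\ge2$.

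By the Frobenius theorem and the Poincaré lemma, there are coordinates near $p$ with $\theta^1=u\,dx_1$, $u>0$, and $\theta^j=dx_j$ for $j\geq2$. Thus
$$g_0=\sum\bar a_i^2dx_i^2,\qquad g=\sum a_i^2dx_i^2,\qquad \bar a=(u,1,\dots,1),\qquad a_i=\bar a_i/\mu_i .$$

**(ii) The two connections agree.** For $i\neq j$, the constant matrices $T_{ij}=c_ic_j\bar c_i\bar c_j$ are self-adjoint involutions. Let $V$ be their common fixed space. For distinct $i,k,l$, the product $c_ic_k$ anticommutes with $T_{il}$. Hence
$$c_ic_kV\perp V\qquad(i\ne k).$$

The equation $T_{ij}\psi=\psi$ is equivalent to $\bar c_i\bar c_j\psi=-c_ic_j\psi$. For $i=1$ this is (C) with $h=\theta^1\wedge\theta^j$. Since $T_{ij}=T_{1i}T_{1j}$ for distinct $i,j\ge2$, it follows that $\psi$ takes values in $V$.

A diagonal metric has connection forms $\omega_{ik}=\frac{\partial_ia_k}{a_i}dx_k-\frac{\partial_ka_i}{a_k}dx_i$. So (1) becomes
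$$0=\nabla_{\partial_k}\psi=\partial_k\psi+\tfrac12\,c(v_k)\,c_k\psi,\qquad v_k=\sum_{i\ne k}\Bigl(\frac{\partial_ia_k}{a_i}-\frac{\partial_i\bar a_k}{\bar a_i}\Bigr)e_i .$$
The term $\partial_k\psi$ lies in $V$ and the other term lies in $V^\perp$, so both vanish. As $|c(v_k)c_k\psi|=|v_k||\psi|$, we get $v_k=0$ for every $k$.

**(iii) The maximum point.** The equations $v_2=v_3=0$ say that $\mu_2$ is constant near $p$. The $e_2$-component of $v_1=0$ then says that
$$\partial_2\Bigl(u\cdot\bigl(1-\mu_2/\mu_1\bigr)\Bigr)=0 .$$
By the choice of $p$, the function $\mu_1$ has a local maximum at $p$, and so does the positive factor $1-\mu_2/\mu_1$. Hence $u$ has a local minimum at $p$ along the $x_2$-line. This gives
$$K_{12}(p)=-\frac{\partial_2^2u}{u}(p)\le0 .$$
But $K_{12}=\mathrm{Ric}_0(\bar e_2,\bar e_2)>0$ by (4). This contradiction shows that $Z$ is empty, and Theorem 1 is proved. ∎

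In particular, if $\alpha\le1$ and $s\ge s_0$, then Theorem 1 applies and (A) gives $\alpha=1$. This is the Goette–Semmelmann theorem in equal dimensions, without $(*)$.

## 4. Listing's two companion theorems

**Theorem 2** ([Li, Theorem 2]). *Let $(M,g_0)$ be closed and oriented, of dimension $n=4k+1$, with $\mathcal R^0\ge0$, $\mathrm{Ric}_0>0$ and $\sum_j b_{2j}(M)$ odd. If a metric $g$ satisfies $s\ge\alpha s_0$ for $f=\mathrm{id}$, then $g$ is a constant multiple of $g_0$.*

*Proof.* Here $n\ge5$. Steps 1–4 apply once we have a bundle satisfying (1) and (2), and a section $\psi\neq0$ with $D\psi=0$.

Identify $(TM,g)$ with $(TM,g_0)$ by the positive self-adjoint isometry. Let $\Sigma$ be the real Clifford bundle, with $c$ and $\bar c$ left and right multiplication, and with the connection (1). Its complexification is locally a sum of copies of the tensor product of the two spinor bundles, so (2) holds.

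The volume element is parallel and central, and its square is $-1$. So $c(\mathrm{vol})D$ is a real skew-adjoint elliptic operator on the even part of $\Sigma$. The dimension mod $2$ of the kernel of such an operator is a deformation invariant [AS]. For $g=g_0$ we have $D=d+d^*$, and this dimension is $\sum b_{2j}(M)$. Hence $\ker D\ne0$ for every $g$. ∎

**Theorem 3** ([Li, Theorem 3]). *Let $(M^n,g)$ be closed and spin, with $n\ge4$ even. Let $f$ be a map of nonzero degree from $M$ to the unit sphere $S^n$. If*
$$s\ge\Bigl(2n(n-1)\sum_{i<j}\mu_i^2\mu_j^2\Bigr)^{1/2},$$
*then $f$ is an isometry up to a constant factor.*

*Proof.* Identity (3) holds for any value of $\alpha$. Take $\alpha\ge0$ with $\alpha^2$ equal to the mean of the numbers $\mu_i^2\mu_j^2$, $i<j$. The hypothesis becomes $s\ge\alpha s_0$. The middle sum in (3) vanishes because $K_{ij}=1$. So Step 1 gives (A) and (C).

Here (C) holds for all $2$-forms. It gives $\mu_i\mu_j\,c_ic_j\psi=-\alpha\,\bar c_i\bar c_j\psi$ on $U$. Taking norms, $\mu_i\mu_j=\alpha$ for all $i\neq j$, so $f^*g_0=\alpha g$ on $U$. Step 3 finishes the proof, since $S^n$ is simply connected. ∎

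## 5. Why Step 4 is needed

This section is not used in the proofs. It shows that no purely local argument can exclude $Z$.

Let $n\ge4$ be even. Let $\rho$ be obtained from $\min(r,\frac32\sin r)$ on $[0,\pi/2]$ by smoothing the corner concavely. Then
$$g_0=dr^2+\rho(r)^2g_{S^{n-2}}+\cos^2r\,dt^2,\qquad t\in\mathbb R/2\pi\mathbb Z,$$
is a smooth metric on $S^n$. Its curvature operator is diagonal, with eigenvalues
$$-\rho''/\rho\ge0,\qquad (1-\rho'^2)/\rho^2\ge0,\qquad 1,\qquad \rho'\tan r/\rho>0 .$$
The last two belong to the planes containing $\partial_t$. So $\mathcal R^0\ge0$ and $\mathrm{Ric}_0>0$, and $(S^n,g_0)$ is an admissible target in Theorem 1.

Near $r=0$ we have $g_0=u^2dt^2+|dx|^2$, with $x\in\mathbb R^{n-1}$ and $u=\cos|x|$. On this region take
$$g=(u-\tfrac12)^2dt^2+|dx|^2,\qquad f=\mathrm{id}.$$
Then
$$\alpha=\mu_1=\frac{u}{u-\frac12}>1=\mu_2=\dots=\mu_n,\qquad s=-\frac{2\Delta_xu}{u-\frac12}=\alpha s_0 .$$

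The two metrics have the same connection forms. So the constant section $\psi$ corresponding to $1\in\Lambda^*\mathbb C^n\cong S\otimes S$ is parallel, and $W\psi=0$ by (2). The twisting term $W-s/4$ therefore attains its lower bound $-\alpha s_0/4$, although $df$ is not a homothety.

This contradicts the equality statement of [Li, Proposition 1]. The proof there needs, for each $i$, a pair $k,l\ne i$ with $\mu_k\mu_l=\alpha$. In this example no such pair exists for $i=1$.
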